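# Multi-Koszul algebras: the converse of Herscovich's theorem and the regular case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herscovich computed the Yoneda $A_\infty$-algebra of a multi-Koszul algebra. We put his answer in closed form and show that it is a quotient of the Yoneda $A_\infty$-algebra of every locally finite connected graded algebra. We then prove the converse of his theorem: an algebra is multi-Koszul exactly when its higher products can be chosen to vanish on $\operatorname{Ext}^2$. Finally, we show that the multi-Koszul Artin–Schelter regular algebras generated in degree one are the Koszul ones and the cubic ones of dimension three. In particular, for $N\ge3$ there are no further $N$-Koszul regular algebras. This was previously known only under a conjectural hypothesis on the Hilbert series.

## 1. Introduction

Let $k$ be a field and $A=k\oplus A_1\oplus\cdots$ a connected graded algebra with $\dim A_i<\infty$.

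- A *model* of $A$ is a minimal $A_\infty$-algebra $E$ quasi-isomorphic to $\operatorname{RHom}_A(k,k)$. Its underlying algebra is the Yoneda algebra.
- $A$ is $\mathcal K_2$ if the Yoneda algebra is generated by $E^1$ and $E^2$.
- A minimal $A_\infty$-algebra is *reduced* if, for $n\ge3$, the operation $m_n$ vanishes whenever an argument has even degree. We impose no condition on $m_2$.

### Previous results

Herscovich [H] attaches recursively defined spaces $J_i\subset T(V)$ to a minimal presentation $A=T(V)/(R)$. The presentation is *multi-Koszul* when $\operatorname{Tor}^A_i(k,k)\cong J_i$ for all $i$. His main theorem [H, Theorem 4.8] says that $\bigoplus J_i^*$, with an explicit reduced structure, is then a model of $A$. He also proves that finitely presented multi-Koszul algebras are $\mathcal K_2$. For other explicit models, see [T, H2].

More is known for $N$-homogeneous algebras, where $V=A_1$ and $R\subset V^{\otimes N}$. He and Lu [HL] characterize Berger's $N$-Koszul algebras [B] by their models. Dotsenko and Vallette [DV] present these models by generators and relations. The even part of the Yoneda algebra of an $N$-Koszul algebra is Koszul [GMMZ], and the odd part is a Koszul module (see [BYZ]). Conner and Goetz [CG] ask whether certain $A_\infty$-structures force an algebra to be $\mathcal K_2$.

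Kabbaj [K] raised the problem of whether the cubic algebras of dimension three are the only $N$-Koszul Artin–Schelter (AS) regular algebras with $N\ge3$. Partial results are in [K, Na]. The best result is due to Chen and Liu [CL]: a nontrivial $N$-Koszul algebra of finite global dimension $d$, with $N\geq3$, has $N=d=3$ *provided its Hilbert series is that of a weighted polynomial ring*. As they point out, it is open whether AS regular algebras satisfy that hypothesis.

### New results

Let $A=T(V)/(R)$ be any minimal presentation. Put $W=V^*$, and let $R^\perp\subset T^{\ge2}(W)$ be the annihilator of $R$. For $\rho\in R^\perp$, write $\rho_n$ for its component in $W^{\otimes n}$. Adjoin central variables and set
$$D=T(W)[t_2,t_3,\dots]\Big/\Big(\sum_n\rho_nt_n:\rho\in R^\perp\Big).$$
Let $D_{i,c}$ be the span of the monomials $u\,t_{n_1}\cdots t_{n_i}$ with $u\in W^{\otimes(n_1+\dots+n_i+c)}$. Define $U=U(V,R)$ by
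$$U^{2i}=D_{i,0},\qquad U^{2i+1}=D_{i,1}.$$
Binary products with an even factor are those of $D$. On odd elements, the operation of arity $n\ge2$ is
$$\varphi_n(x_1,\dots,x_n)=t_nx_1\cdots x_n .$$
All other operations are zero. Signs are fixed in §2.

**Theorem A.**

1. For every minimal presentation, $U$ is a reduced $A_\infty$-algebra with $(U^i)^*\cong J_i$. There is a model $E$ of $A$ and a strict surjection $E\to U$ that is bijective in degrees $\le2$.
2. For a minimal presentation, the following are equivalent:
   - (a) it is multi-Koszul;
   - (b) $U$ is a model of $A$;
   - (c) $A$ is $\mathcal K_2$, and $\operatorname{Tor}_i^A(k,k)\cong J_i$ for $i=3,4$.
3. For the algebra $A$, the following are equivalent:
   - (a) some minimal presentation is multi-Koszul;
   - (b) $A$ has a reduced model;
   - (c) $A$ has a model in which each $m_n$, $n\ge3$, vanishes whenever an argument lies in $E^2$.

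   Every reduced model is strictly isomorphic to $U(V,R)$ for a multi-Koszul presentation.

Herscovich's theorem is the implication (a)⇒(b) of part 2. Part 1 extends it to all algebras. Part 3 is its converse, with no homogeneity or generation hypothesis.

The next theorem strengthens his $\mathcal K_2$ theorem and weakens its hypothesis. It also gives a criterion of the kind asked for in [CG].

**Theorem B.** Suppose $A$ has a model with $m_n(e_1,\dots,e_{n-1},a)=0$ for all $n\ge3$, $e_j\in E$ and $a\in E^2$. Give $E^{2i}$ and $E^{2i+1}$ degree $i$. Then $E^{\rm ev}$ is a Koszul algebra, and $E^{\rm odd}$ has a linear free resolution as a right $E^{\rm ev}$-module. In particular, $A$ is $\mathcal K_2$.

Finally, we determine which regular algebras generated in degree one have a reduced model. Put $\gamma(A)=\limsup(\dim A_j)^{1/j}$ and
$$C_N=\frac{\Gamma(1+\frac1N)\,\Gamma(\frac12-\frac1N)}{\Gamma(1-\frac1N)\,\Gamma(\frac12+\frac1N)}\qquad(N\ge3).$$

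**Theorem C.** Let $N\ge3$, and let $A$ be $N$-Koszul of finite global dimension with $n=\dim A_1\ge2$. Then $\gamma(A)\ge n/C_N$. If $\gamma(A)\le1$, then $N=3$, $n=2$, the global dimension is $3$, and the Hilbert series is $(1-t)^{-2}(1-t^2)^{-1}$.

This contains the theorem of Chen and Liu, with subexponential growth in place of their hypothesis.

Recall that $A$ is AS regular if it has finite global dimension $d$, polynomial growth, and $\operatorname{Ext}_A^*(k,A)$ is one-dimensional and concentrated in degree $d$.

**Corollary D.** An AS regular algebra generated in degree one has a reduced model, equivalently a multi-Koszul presentation, if and only if it is Koszul or is cubic of global dimension three.

## 2. Conventions

All spaces carry an internal grading, which all maps preserve. Duals are graded duals, and dimensions are compared in each internal degree. Write $T=T(V)$ and $I=(R)$. Juxtaposition of subspaces denotes their product in $T$. Minimality means that $R\subset T^{\ge2}$ maps isomorphically onto $I/(T_+I+IT_+)$.

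### Herscovich's spaces

Set $J_0=k$ and
$$J_{2i+1}=VJ_{2i}\cap J_{2i}V,\qquad J_{2i+2}=R^{i+1}\cap\sum_{c\ge2}X_{i,c},$$
where
$$X_{i,c}=\bigcap V^{a_0}J_{2p_1}V^{a_1}\cdots J_{2p_i}V^{a_i}.$$
The intersection runs over nonnegative integers with $\sum a_j=c$ and $\sum p_j=i$. We use two results from [H].

- The multiplication maps $R\otimes T\to T$ and $T\otimes R\to T$ are injective [H, Proposition 3.2 and Example 3.3].
- The multi-Koszul complex $A\otimes J_\bullet$ resolves $k$ if and only if $\operatorname{Tor}_i^A(k,k)\cong J_i$ as graded spaces for all $i$ [H, Proposition 3.23]. Its differential $A\otimes J_3\to A\otimes R$ is induced by $J_3\subset V\otimes R$.

### Models

Our $A_\infty$-algebras $E=k\oplus E_+$ are minimal, strictly unital and augmented. The space $E_+$ lies in positive cohomological degrees, and $E_+^*$ is locally finite with positive internal grading.

Let $\mathcal BE=T^c(sE_+)$ be the bar construction and put $\Omega E=(\mathcal BE)^*$. This is a free graded algebra with decomposable differential. Its generators dual to $E^i$ have homological degree $i-1$.

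We use the standard consequence of bar–cobar duality [LH, LPWZ]: models exist, and $E$ is a model of $A$ exactly when there is a quasi-isomorphism $\Omega E\to A$. A different choice of free generators of $\Omega E$ gives another model.

A model determines a presentation, with $V=(E^1)^*$ and $R=d((sE^2)^*)$. It is minimal, because $(sE^2)^*\to I/(T_+I+IT_+)$ is surjective and both spaces are isomorphic to $\operatorname{Tor}_2^A(k,k)$.

We fix signs through the components $b_n$ of the bar differential. Write
$$b_2(se,se')=(-1)^{|e|}s(ee'),\qquad b_n(sx_1,\dots,sx_n)=-s\varphi_n(x_1,\dots,x_n)\quad(x_j\text{ odd}).$$
So $\varphi_2$ is the product of odd elements, and $\varphi_n$ is $m_n$ up to a conventional sign.

**Lemma 1.** A reduced structure on $E=B\oplus M$, with $B$ even and $M$ odd, amounts to an algebra structure on $B$, a $B$-bimodule structure on $M$, and bimodule maps $\varphi_n:M^{\otimes_Bn}\to B$ of degree $2-n$ satisfying
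$$\varphi_n(x_0,\dots,x_{n-1})\,x_n=x_0\,\varphi_n(x_1,\dots,x_n).\tag{1}$$

*Proof.* Every value of $\varphi_n$ is even. Consider the identities $\sum b(1\otimes b\otimes1)=0$.

- With no even argument, they are (1).
- With one even argument, they say that $\varphi_n$ is a balanced bimodule map.
- With three arguments, at least two of them even, they are the algebra and bimodule axioms.

In all other cases every term vanishes. ∎

For a single $n$, such data are close to the triples of Marcos and Volkov [MV]. Since the $t_n$ are central, Lemma 1 shows that $U$ is reduced.

We have $U^1=W$, $U^2=R^*$ and $H_0(\Omega U)=A$. Cutting monomials into pieces gives
$$U^{2i}=(U^2)^i,\qquad U^{2i+1}=(U^2)^iU^1=U^1(U^2)^i.\tag{2}$$

## 3. The algebra $U$

**Lemma 2.** Let $E$ be reduced with $E^1=W$. Suppose that $\sum_n\varphi_n(\rho_n)=0$ for all $\rho\in R^\perp$. Then the identity of $W$ extends to a strict morphism $U\to E$.

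*Proof.* For $j\ge n$, define $\theta_n:M^{\otimes_Bj}\to M^{\otimes_B(j-n)}$ by applying $\varphi_n$ to $n$ consecutive factors. By (1), their position does not matter. Choosing disjoint blocks shows that $\theta_n\theta_m=\theta_m\theta_n$ for $j\ge n+m$.

For $u\in W^{\otimes\ell}$ with $\ell\ge n_1+\dots+n_i$, put
$$F(u\,t_{n_1}\cdots t_{n_i})=\theta_{n_1}\cdots\theta_{n_i}(u)\in T_B(M).$$
Independence of position makes $F$ multiplicative. It sends $u(\sum\rho_nt_n)v\,t_{n_1}\cdots t_{n_i}$ to
$$\theta_{n_1}\cdots\theta_{n_i}\Big(u\cdot\sum_n\varphi_n(\rho_n)\cdot v\Big)=0.$$
Hence $F$ is defined on $\bigoplus_{c\ge0}D_{i,c}$. Also $F(t_nx_1\cdots x_n)=\varphi_n(Fx_1,\dots,Fx_n)$ for odd $x_j\in U$. ∎

We now describe the dual of $D_{i,c}$ for $c\ge0$. A *family of type $(i,c)$* is a finitely supported collection of tensors $\omega_{\mathbf n}\in V^{|\mathbf n|+c}$, indexed by $\mathbf n\in\{2,3,\dots\}^i$, where $|\mathbf n|=\sum n_j$. Its *total* is $\sigma(\omega)=\sum_{\mathbf n}\omega_{\mathbf n}\in T$.

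By the definition of $D$, the space $K_{i,c}=D_{i,c}^*$ consists of the families that are symmetric in $\mathbf n$ and satisfy
$$\sum_n\omega_{(\mathbf n',n)}\in V^aRV^b\qquad\text{for all }(i-1)\text{-tuples }\mathbf n'\text{ and }a+b=|\mathbf n'|+c.\tag{3}$$
We call $a$ the *offset* in (3).

**Proposition 3.** The total gives isomorphisms $K_{i,0}\cong J_{2i}$ and $K_{i,1}\cong J_{2i+1}$.

*Proof.* Let $i\ge1$ and $0\le a\le c$. Cut each $\omega_{\mathbf n}$ into consecutive blocks of lengths $a,n_1,\dots,n_{i-1}$ and a remainder, and sum over $\mathbf n$. The resulting element of $V^a\otimes T^{\otimes i}$ determines the family. Call the family *$a$-adapted* if this element lies in $V^a\otimes R^{\otimes(i-1)}\otimes T$. Multiplication is injective on that space, so:

$(*)$ Two $a$-adapted families of the same type and with the same total are equal.

The mirror statement, with cuts made from the right, also holds. By (3), elements of $K_{i,c}$ are $0$-adapted. So $\sigma$ is injective on $K_{i,c}$.

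Clearly $K_{0,c}=V^c$ and $\sigma(K_{1,0})=R=J_2$. Let $i\ge1$, and assume that $\sigma(K_{p,0})=J_{2p}$ for $p\le i$.

*Step 1: $\sigma(K_{i,c})=X_{i,c}$.* Consider the multiplication
$$W^{\otimes a_0}\otimes D_{p_1,0}\otimes\cdots\otimes D_{p_i,0}\otimes W^{\otimes a_i}\to D_{i,c}.$$
Its dual splits $\mathbf n$ into consecutive subtuples and cuts $\omega_{\mathbf n}$ accordingly. This preserves totals, so $\sigma(K_{i,c})\subset X_{i,c}$.

Conversely, let $w\in X_{i,c}$. For each $0\le a\le c$ we have $w\in V^aJ_{2i}V^{c-a}$. So $w$ is the total of a symmetric family $\omega^a$ satisfying (3) at the offsets from $a$ to $a+|\mathbf n'|$. For $a<c$, both $\omega^a$ and $\omega^{a+1}$ are $(a+1)$-adapted, so they are equal by $(*)$. The common family satisfies (3) at every offset.

This proves Step 1. Taking $c=1$ gives $\sigma(K_{i,1})=J_{2i+1}$, since the converse argument used only that $w\in VJ_{2i}\cap J_{2i}V$.

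*Step 2: $\sigma(K_{i+1,0})=J_{2i+2}$.* If $\eta\in K_{i+1,0}$, then (3) gives $\sigma(\eta)\in R^{i+1}$. For each $c\ge 2$, the family $\mathbf n\mapsto\eta_{(\mathbf n,c)}$ lies in $K_{i,c}$. Hence $\sigma(\eta)\in J_{2i+2}$.

Conversely, let $w\in J_{2i+2}$. By Step 1, $w=\sum_{c\ge2}\sigma(\omega^c)$ with $\omega^c\in K_{i,c}$. A preimage of $w$ in $R^{\otimes(i+1)}$ gives a family $\eta$ of type $(i+1,0)$ that is $0$-adapted from both sides.

The family $(\mathbf n,c)\mapsto\omega^c_{\mathbf n}$ is $0$-adapted from the left, and $(c,\mathbf n)\mapsto\omega^c_{\mathbf n}$ is $0$-adapted from the right. By $(*)$ and its mirror,
$$\eta_{(\mathbf n,c)}=\omega^c_{\mathbf n}=\eta_{(c,\mathbf n)}.$$
So $\eta$ is symmetric, and it inherits (3) from the $\omega^c$. ∎

Under this identification, the dual of multiplication by $t_n$ is the projection $J_{2i+2}\to X_{i,n}$. The duals of the products in $D$ are inclusions in $T$. Thus the operations of $U$ are those of [H, §4], up to sign conventions.

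**Lemma 4.** The algebra $U^{\rm ev}$ is quadratic on $U^2$. The left $U^{\rm ev}$-module $U^{\rm odd}$ is generated by $U^1$, with relations in $U^2\otimes U^1$.

*Proof.* Generation is (2). Let $c\in\{0,1\}$. Take an element of $R^{\otimes i}\otimes V^c$ that lies in every $R^{\otimes a}\otimes K_{2,0}\otimes R^{\otimes b}\otimes V^c$. If $c=1$, assume also that it lies in $R^{\otimes(i-1)}\otimes K_{1,1}$. By duality, it suffices to show that it belongs to $K_{i,c}$.

Its family is invariant under adjacent transpositions, hence symmetric. The factor $K_{2,0}$ in positions $a+1,a+2$ gives (3) at all offsets between $n'_1+\dots+n'_a$ and $n'_1+\dots+n'_{a+1}$. When $c=1$, the factor $K_{1,1}$ gives the remaining offset $|\mathbf n'|+1$. ∎

## 4. Proof of Theorem B

We use dimension shifting, as in [GMMZ]. Their purity of internal degrees is not available here, so we replace it by a condition on $A_\infty$-modules.

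Let $E$ be any model. For a minimal, strictly unital left $E$-module $L$, let $\mathcal H(L)$ be the cohomology of the bar complex $\mathcal BE\otimes L$. Strict short exact sequences of modules give long exact sequences in $\mathcal H$.

Call $L$ *$q$-pure* if $L^{<q}=0$ and $\mathcal H^{>q}(L)=0$. Let $Z$ be a space concentrated in degree $q$. The free module $E\otimes Z$ is $q$-pure, since $\mathcal H(E\otimes Z)=Z$. So is the trivial module $Z$, since $\mathcal H(Z)=A^*\otimes Z$.

**Lemma 5.** Let $L$ be $q$-pure.

1. If $L\to L'$ is a strict surjection onto a $q$-pure module and is bijective in degree $q$, then its kernel is $(q+1)$-pure. In particular, $L^{>q}$ is $(q+1)$-pure.
2. Every element of $L$ of degree $j>q$ is a sum of terms $m_n(e_1,\dots,e_{n-1},l)$ with $e_i\in E_+$ and $|l|<j$. Hence $L^q$ generates $L$.

*Proof.* For $e_i\in E_+$, the degree of $m_n(e_1,\dots,e_{n-1},l)$ is $|l|+1+\sum(|e_i|-1)$, which exceeds $|l|$. So $L^{>q}$ is a submodule with trivial quotient $L^q$. Part 1 now follows from the long exact sequence.

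For part 2, let $l'\in L^j$. Then $1\otimes l'$ is a cocycle, hence a coboundary. Take the component in $1\otimes L$ of this equation. ∎

Applying part 2 to the $1$-pure module $E_+$ and inducting on degree gives the well-known fact that $E^1$ generates $E$ as an $A_\infty$-algebra.

Now assume the hypothesis of Theorem B, and let $a\in E^2$. The Stasheff identity for $(e_1,\dots,e_n,a)$ has only two surviving terms. It reads
$$m_n(e_1,\dots,e_{n-1},e_na)=m_n(e_1,\dots,e_n)\,a.$$
Thus right multiplication by $a$ is a strict endomorphism, of degree $2$, of the left module $E$.

We construct spaces $Z_i$ in degree $0$ and $1$-pure submodules $L_i\subset E\otimes Z_i$. Start with $Z_0=k$ and $L_0=E_+$. Given $L_i$, let $Z_{i+1}$ be a copy of $L_i^2\subset E^2\otimes Z_i$. Multiplication defines a strict map
$$E\otimes Z_{i+1}\to L_i^{\ge2}$$
of degree $2$. Its target is $2$-pure, so it is surjective by Lemma 5(2). Its kernel $L_{i+1}$ is $1$-pure by Lemma 5(1).

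We obtain a complex
$$\cdots\to E\otimes Z_1\to E\otimes Z_0\to k\to0$$
whose homology at $E\otimes Z_i$ is $L_i^1\subset E^1\otimes Z_i$.

The even part of this complex is a free resolution of $k$ over $B=E^{\rm ev}$ with matrix entries in $E^2$. Hence $B$ is Koszul. The odd part is $E^{\rm odd}\otimes_B-$ applied to that resolution. So $\operatorname{Tor}^B_i(E^{\rm odd},k)=L_i^1$ is concentrated in degree $i$, which means that $E^{\rm odd}$ has a linear resolution. In particular, $E^2$ generates $B$ and $E^{\rm odd}=E^1B$. ∎

## 5. Proof of Theorem A

**Part 1.** By Lemma 1 and Proposition 3, only the surjection remains to be constructed.

Let $E'$ be any model. Lift $\Omega U\to A$ through the surjective quasi-isomorphism $\Omega E'\to A$, by induction on the degree of the generators. This gives a dg algebra map $f:\Omega U\to\Omega E'$. The dual $\pi:E'\to U$ of its linear part is multiplicative, because $m_1=0$ on both sides.

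The generators of degree $0$ on both sides map isomorphically onto $A_+/A_+^2$. So $f$ is an isomorphism in degree $0$, and we use it to identify the two tensor algebras. On both sides, $d$ identifies the indecomposables of degree $1$ with $I/(T_+I+IT_+)$. Hence $\pi$ is bijective in degrees $\le2$. By (2), $\pi$ is surjective.

Consequently $f$ maps the generating space of $\Omega U$ injectively into the indecomposables of $\Omega E'$. Extend the image of this space under $f$ to a homogeneous free generating space of $\Omega E'$. The new generators define a model $E$, and $f$ is now dual to a strict surjection $\pi:E\to U$.

**Part 2.** By part 1 and local finiteness, both (a) and (b) are equivalent to the bijectivity of $\pi$. They imply (c) by (2).

Assume (c). Then $\pi$ is bijective in degrees $\le4$. In particular $E^1E^2=E^2E^1$, by (2). Since $E^1E^1\subset E^2$ and $A$ is $\mathcal K_2$, it follows that
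$$E^{2i}=(E^2)^i,\qquad E^{2i+1}=(E^2)^iE^1.$$
The relations in Lemma 4 have degree $\le4$, so they hold in $E$. We obtain surjections $U^j\to E^j$ for all $j$. Comparing dimensions shows that $\pi$ is bijective.

**Part 3.** Part 2 gives (a)⇒(b), and (b)⇒(c) is trivial.

(c)⇒(b). Call $a\in E_+$ *inert* if every $m_n$ with $n\geq3$ vanishes whenever $a$ is one of its arguments. Let $a$ and $a'$ be inert. Consider the Stasheff identity with $n+1\ge4$ arguments $(\dots,a,a',\dots)$.

Each term involves two operations, at most one of which is binary. A term vanishes unless both $a$ and $a'$ enter a binary operation. So the identity reduces to $m_n(\dots,aa',\dots)=0$, and $aa'$ is inert. By Theorem B, $E^2$ generates $E^{\rm ev}$. Hence $E$ is reduced.

(b)⇒(a). Let $E$ be a reduced model, and let $(V,R)$ be the minimal presentation it determines. Then $R^\perp$ is the kernel of $\sum\varphi_n:T^{\ge2}(E^1)\to E^2$. Lemma 2 gives a strict morphism $U\to E$. It is surjective, because $E^1$ generates $E$ as an $A_\infty$-algebra.

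Part 1 gives $\dim U^j\le\dim E^j$, so this morphism is an isomorphism. By part 2, $(V,R)$ is multi-Koszul. This also proves the last assertion of the theorem. ∎

## 6. Theorem C: reduction to $N=3$, $n=2$

Let $A=T(V)/(R)$ be as in Theorem C. Let $A^!$ be the quotient of $T(W)$ by the annihilator of $R$ in $W^{\otimes N}$. Put $\delta_j=\dim A^!_j$. For $j\ge N$,
$$(A_j^!)^*=\bigcap_{a+b=j-N}V^aRV^b.$$
By [B], the groups $\operatorname{Tor}_{2i}^A(k,k)$ and $\operatorname{Tor}^A_{2i+1}(k,k)$ are dual to $A^!_{Ni}$ and $A^!_{Ni+1}$. So $A^!$ is finite-dimensional, and the Hilbert series of $A$ is $1/p(t)$, where
$$p=p_0-p_1,\qquad p_0(t)=\sum_i\delta_{Ni}t^{Ni},\qquad p_1(t)=\sum_i\delta_{Ni+1}t^{Ni+1}.$$

The polynomial $p$ has no zero in the disc $|t|<1/\gamma(A)$. Let $\mu_N$ be the group of $N$-th roots of unity in $\mathbb C$. For $\zeta\in\mu_N$ we have $p(\zeta t)=p_0(t)-\zeta p_1(t)$. Therefore the rational function
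$$g=p_1/p_0=nt+\cdots\in\mathbb Z[[t]]$$
*omits every value in $\mu_N$* on that disc. Since $N\ge3$, we can apply the Schwarz lemma, as in Landau's theorem.

### The covering map

The universal covering of $\widehat{\mathbb C}\setminus\mu_N$ can be normalized as
$$\Phi:\{|z|<C_N\}\to\widehat{\mathbb C}\setminus\mu_N,\qquad\Phi(z)=z+O(z^2).$$
This is a classical computation with Schwarz triangle maps [Ne, Chapter VI], which we recall. The function
$$S(w)=w\,\frac{{}_2F_1(\frac12+\frac1N,\frac12;1+\frac1N;w^N)}{{}_2F_1(\frac12-\frac1N,\frac12;1-\frac1N;w^N)}$$
maps the sector $0<\arg w<\pi/N$ onto a circular triangle. The angles at the images of $0,1,\infty$ are $\pi/N,0,\pi/N$. The circle orthogonal to the three sides has centre $0$ and passes through the cusp $S(1)$. By reflection, $S^{-1}$ extends to the universal covering by the disc of radius $S(1)$. Gauss's asymptotic formula
$${}_2F_1(a,b;a+b;z)\sim-\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\log(1-z)\qquad(z\to1^-)$$
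gives $S(1)=C_N$.

Lift $g$ through $\Phi$, fixing $0$. The Schwarz lemma gives $n/\gamma(A)\le C_N$. This is the first assertion of Theorem C.

Since $\Gamma'/\Gamma$ is increasing, $\log C_N$ is an increasing function of $1/N$. Numerically,
$$C_3=3.2519\ldots,\qquad C_4=2.1884\ldots,\qquad C_5=1.8175\ldots.$$

Assume from now on that $\gamma(A)\le1$. Then $2\le n\le C_N$, so $(N,n)$ is $(3,2)$, $(3,3)$ or $(4,2)$.

### Excluding $(3,3)$ and $(4,2)$

**Lemma 6.** Let $(N,n)=(3,3)$ or $(4,2)$. There is exactly one meromorphic function on the unit disc that omits $\mu_N$ and has an expansion $nt+\cdots\in\mathbb Z[[t]]$. It is not rational.

*Proof. Uniqueness.* By the Schwarz lemma, such a function has the form $\Phi(C_N\,t\,\psi(t))$, where $\psi=\sum\psi_jt^j$ is holomorphic, $|\psi|\le1$ and $\psi_0=n/C_N$.

For $j\ge1$ we have Wiener's inequality $|\psi_j|\le1-\psi_0^2$. Indeed, averaging over the $j$-th roots of unity shows that $\sum_i\psi_{ij}t^i$ is bounded by $1$, and the Schwarz–Pick lemma applies to it.

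Suppose there were two such functions, with $\psi$ and $\tilde\psi$ first differing in order $j\geq 1$. Their coefficients of $t^{j+1}$ would differ by the nonzero integer $C_N(\psi_j-\tilde\psi_j)$. Its absolute value is at most
$$2\,(C_N-n^2/C_N).$$
This is less than $0.97$ for $(3,3)$ and less than $0.73$ for $(4,2)$, a contradiction.

*Existence.* Put $q=t^N$. With all indices running over $\mathbb Z$, define
$$X=\sum q^{i^2},\qquad Y=t\sum q^{i^2+i}\qquad\text{if }N=4,$$
$$X=\sum q^{i^2+ij+j^2},\qquad Y=t\sum q^{i^2+ij+j^2+i+j}\qquad\text{if }N=3.$$
Jacobi's quartic theta identity and the Borweins' cubic identity [BBG] state that
$$X^N-Y^N=Z^N,\qquad Z=\prod_{j\ge1}\frac{(1-q^j)^n}{1-q^{nj}}.$$
The function $Z$ has no zero in the disc. Hence $Y/X=nt+\cdots\in\mathbb Z[[t]]$ omits $\mu_N$.

For $0<t<1$ we have $X\ge1$ and $0<Z\le\prod_j(1-q^j)$. So the nonzero function $1-(Y/X)^N$ tends to $0$ faster than every power of $1-t$ as $t\to1^-$. Therefore $Y/X$ is not rational. ∎

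Since $g$ is rational, we conclude that $(N,n)=(3,2)$.

## 7. Theorem C: two generators

Extend scalars so that $k$ is algebraically closed.

The integer polynomial $p$ satisfies $p(0)=1$ and has no zero in the open unit disc. The product of its roots has modulus at most $1$, so all its roots lie on the unit circle. Thus $p$ is self-reciprocal up to sign.

As in [K], comparing the two lowest and the two highest coefficients gives
$$\deg p=3m+1,\qquad \delta_{3m}=2,\qquad\delta_{3m+1}=1$$
for some $m\ge1$. If $m=1$, then $p=1-2t+2t^3-t^4=(1-t)^2(1-t^2)$, and we are done. We assume $m\ge2$ and derive a contradiction.

### Three elementary facts

**(F1)** *Let $G$ be a graded algebra on two generators of degree one. If $i\ge2$ and $\dim G_i\le2$, then $\dim G_{i+1}\le\dim G_i$.*

Pass to normal words for a monomial order. A normal word of length $i+1$ is an edge from its prefix to its suffix of length $i$, and it is determined by them. So one vertex carries at most one edge. Three edges on two vertices would force either an edge between $x^i$ and $y^i$, or an equality such as $x^{i-1}y=yx^{i-1}$. Both are impossible.

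**(F2)** *The left and right socles of $A$ are zero. In particular, $A_j\ne0$ for all $j\ge 0$.*

Let $d\ge1$ be the global dimension. A trivial submodule $k\subset A$ would give $\operatorname{Tor}_{d+1}(k,A/k)\cong\operatorname{Tor}_d(k,k)\ne0$.

**(F3)** (Kronecker's classification.) Since $\dim W=2$, a pencil $P\otimes W\to Q$ is a direct sum of indecomposable blocks with $(\dim P,\dim Q)$ equal to $(j,j+1)$, $(j,j)$ or $(j+1,j)$. A general element of $W$ acts injectively on blocks of the first two kinds. The block $(2,3)$ has only scalar endomorphisms. It receives nonzero maps only from the blocks $(0,1)$, $(1,2)$ and $(2,3)$.

### Numerical restrictions

Put $r=\delta_3=\dim R$ and $r'=\delta_4=\dim(VR\cap RV)$.

Suppose $r\le2$. By (F1), $\delta_j=2$ for $3\le j\le3m$. So
$$p=1-2t+2(1-t)(t^3+t^6+\dots+t^{3m})+t^{3m+1}.$$
Then $p(1)=0$ and $p'(1)=m-1>0$, so $p$ has a zero in $(0,1)$. This is impossible, and hence $r\ge3$.

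Expanding $1/p$ gives $\dim A_5=32-12r+4r'$. By (F2), $r'\ge3r-7$. If $(r,r')=(3,2)$, the expansion gives $\dim A_6=1-\delta_6\le0$, contrary to (F2).

Consider the right multiplication pencils $A_i^!\otimes W\to A^!_{i+1}$ for $i=2,3$. They are surjective, so they have no block $(0,1)$.

They have no block $(1,2)$ either. Such a block gives $0\ne\rho\in(A_i^!)^*$ with $\rho V\subset(A^!_{i+1})^*$. After contracting the first tensor factor if $i=3$, we get $0\ne u\in V^2=A_2$ with $uV\subset R$. This contradicts (F2). The same statements hold for left multiplication.

It follows that $3r-7\le r'\le 3r/2$. Therefore
$$(r,r')\in\{(3,3),(3,4),(4,5),(4,6)\}.$$
We show in each of the following two cases that $A^!$ is infinite-dimensional, which is the required contradiction.

### Case 1: on some side, multiplication $A_3^!\to A_4^!$ by a general element of $W$ is not injective

By symmetry, take this to be right multiplication. The pencil then contains a block $(j+1,j)$. The remaining blocks give $r'-j\le\frac32(r-j-1)$. This forces $r=r'=3$ and $j=0$, and the pencil is $(1,0)\oplus(2,3)$.

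Left multiplication by $\xi\in W$, followed by projection, is a map from the right pencil $(A_2^!,A_3^!)$ to this block $(2,3)$. The source has no block $(0,1)$ or $(1,2)$, and at most one block $(2,3)$. By (F3), the space of such maps has dimension at most one. Hence $\xi A_3^!=0$ for some $\xi\ne0$.

Let $v$ span $\ker\xi\subset V$. Then $VR\cap RV\subset vR$, and equality holds because $r'=r$. Thus $vR\subset RV$. It follows that $0\ne v^jR\subset(A^!_{j+3})^*$ for all $j$.

### Case 2: a general $x\in W$ acts injectively on $A_3^!$ from both sides

Let $\mathfrak s=\{q\in A_2^!:WqW=0\}$. By injectivity, $W\mathfrak s=\mathfrak sW=0$. Also, either of $xq=0$ and $qx=0$ implies $q\in\mathfrak s$.

So $G=A^!/\mathfrak s$ agrees with $A^!$ in degrees $\ge3$, and $x$ acts injectively on $G_2$ and $G_3$ from both sides. Suppose that $G$ is finite-dimensional.

By (F1), $3\le\dim G_2\le r$. If $\dim G_2=r$, then $xG_2=G_3$, hence $xG_3=G_4$ and $r'=r$. Therefore $\dim G_2=3$, and either $r=4$ or $r=r'=3$. We can thus write
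$$G=H/(S),\qquad H=T(W)/(q),\qquad 0\neq q\in W^{\otimes 2},\qquad S\subset H_3.$$

**(i) $q$ is not a square.** Then $\dim H_j=j+1$. If $r=4$, then $G=H$, which is infinite-dimensional. If $r=3$, then $S=kf$ and $\dim(fW+Wf)=2$.

If $q$ has rank two, then $H$ is a quantum or Jordan plane, hence a domain. So $fW=Wf$, and $\dim G_j=3$ for all $j\ge2$, a contradiction.

Otherwise $q=\xi\eta$ with $\xi,\eta$ independent. Write $f=\sum c_j\eta^j\xi^{3-j}$. Since $G/(\xi)$ and $G/(\eta)$ are finite-dimensional, $c_0c_3\ne0$. Then $\xi f=c_0\xi^4$, $f\eta=c_3\eta^4$ and $f\xi$ are linearly independent, a contradiction.

In the remaining cases $q=y^2$, and $x,y$ is a basis of $W$. Here $\dim H_3=5$. Some element of $S$ involves $x^3$, because $G/(y)$ is finite-dimensional.

**(ii) $q=y^2$ and $r=4$.** Then $S=kf$. In the degree-lexicographic order with $x>y$, the relations have leading words $y^2$ and $x^3$. Exactly five words of length four avoid them. Since $r'\ge5$, these words are independent in $G$, so the overlap $x^4$ resolves.

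The overlap $y^3$ resolves trivially, and the overlap $x^5$ follows from $x^4$. By the diamond lemma, all the words $(xy)^j$ are nonzero in $G$, a contradiction.

**(iii) $q=y^2$ and $r=r'=3$.** Now $\dim S=2$. The space $G_3=xG_2$ has basis $xyx,\ x^2y,\ x^3$, and multiplying on the left by $x$ gives a basis of $G_4$.

Write $yxy=a\,xyx+b\,x^2y+c\,x^3$. Multiply on the right by $y$ and cancel $x$ on the left. This gives $a\,yxy+c\,x^2y=0$, so $a=c=0$. Thus $yxy\in k\,x^2y$, and by symmetry $yxy\in k\,yx^2$.

If $yxy\ne0$, these two relations span $S$, and neither involves $x^3$. Hence $yxy=0$, and the other relation is
$$yx^2=\alpha\,xyx+\beta\,x^2y+\lambda\,x^3,\qquad\lambda\ne0.$$
Multiplying it by $y$ on the right gives $yx^2y=\lambda x^3y$. Multiplying it by $y$ on the left then gives $yx^3=-\beta x^3y$. Multiplying it by $x$ on the right gives
$$yx^3=(\alpha^2+\beta)\,x^2yx+\alpha\beta\,x^3y+(\alpha+1)\lambda\,x^4.$$
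Comparing the two expressions yields $\alpha=\beta=-1$. So $G$ is defined by
$$y^2=0,\qquad yxy=0,\qquad yx^2+xyx+x^2y=\lambda x^3.$$
The $3\times3$ matrices $x=e_{12}+e_{23}+e_{31}$ and $y=\lambda e_{12}$ satisfy these relations, and $x$ is invertible. So $x$ is not nilpotent in $G$, a contradiction.

This completes the proof of Theorem C. ∎

## 8. Proof of Corollary D

Cubic AS regular algebras of dimension three are $3$-Koszul [B]. For an $N$-homogeneous algebra, multi-Koszul means $N$-Koszul [H, Remark 3.20]. With Theorem A, this gives one direction.

Conversely, let $A$ be AS regular of dimension $d$, generated in degree one, with a multi-Koszul presentation. If $d\le2$, then $A$ is $k$, $k[x]$ or a quadratic regular algebra on two generators, and these are Koszul. So let $d\ge3$.

The second syzygy $L=\ker(A\otimes V\to A_+)$ is indecomposable as a graded module. To see this, take an endomorphism of $L$ of degree zero. It extends to $A\otimes V$, because $\operatorname{Ext}^2_A(k,A)=0$. The induced endomorphism of $A_+$ extends to $A$, because $\operatorname{Ext}_A^1(k,A)=0$, and is therefore a scalar. So the extension to $A\otimes V$ is a scalar on $V$, and hence on $L$.

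Write $R=\bigoplus R_j$ with $R_j\subset V^j$. Comparing degrees gives $J_3=\bigoplus(VR_j\cap R_jV)$. So $L=\operatorname{coker}(A\otimes J_3\to A\otimes R)$ has a nonzero direct summand for each nonzero $R_j$. Hence $R=R_N$ for a single $N$, and $A$ is $N$-Koszul.

If $N=2$, then $A$ is Koszul. If $N\ge3$, Theorem C applies, since $A$ has polynomial growth and $d\ge3$ forces $\dim V\ge2$. It gives $N=d=3$. ∎

We do not classify the multi-Koszul regular algebras with generators in several degrees. Theorems A and B do apply to them.

## References

- [B] R. Berger, *Koszulity for nonquadratic algebras*, J. Algebra 239 (2001), 705–734.
- [BBG] J. M. Borwein, P. B. Borwein, F. G. Garvan, *Some cubic modular identities of Ramanujan*, Trans. Amer. Math. Soc. 343 (1994).
- [BYZ] N. Bian, Y. Ye, P. Zhang, *Generalized $d$-Koszul modules*, arXiv:1109.1765.
- [CG] A. Conner, P. Goetz, *$A_\infty$-algebra structures associated to $\mathcal K_2$-algebras*, arXiv:1005.5185.
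- [CL] Z. Chen, S. Liu, *A note on $N$-Koszul algebras of finite global dimension*, arXiv:2608.20832.
- [DV] V. Dotsenko, B. Vallette, *Higher Koszul duality for associative algebras*, arXiv:1201.6509.
- [GMMZ] E. L. Green, E. N. Marcos, R. Martínez-Villa, P. Zhang, *$D$-Koszul algebras*, J. Pure Appl. Algebra 193 (2004).
- [H] E. Herscovich, *On the multi-Koszul property for connected algebras*, Doc. Math. 18 (2013). Numbering follows arXiv:1305.1678.
- [H2] E. Herscovich, *Yoneda $A_\infty$-algebras and lattices of vector spaces*, J. Algebra 608 (2022), 465–486.
- [HL] J.-W. He, D.-M. Lu, *Higher Koszul algebras and $A$-infinity algebras*, J. Algebra 293 (2005).
- [K] A. Kabbaj, *Where are the $N$-Koszul algebras of finite global dimension?*, Proc. Amer. Math. Soc. 153 (2025), 1013–1024.
- [LH] K. Lefèvre-Hasegawa, *Sur les $A_\infty$-catégories*, thesis, Université Paris 7, 2003.
- [LPWZ] D.-M. Lu, J. H. Palmieri, Q.-S. Wu, J. J. Zhang, *$A$-infinity structure on Ext-algebras*, J. Pure Appl. Algebra 213 (2009).
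- [MV] E. N. Marcos, Y. Volkov, *$s$-homogeneous algebras via $s$-homogeneous triples*.
- [Na] S. Nakamura, *$N$-Koszul algebras of finite global dimension for $N\ge3$*, arXiv:2608.20567.
- [Ne] Z. Nehari, *Conformal Mapping*, McGraw-Hill, 1952.
- [T] P. Tamaroff, *Minimal models for monomial algebras*, Homology Homotopy Appl. 23 (2021).
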